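\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Teo}{Theorem}
\newtheorem{Def}{Definition}
\newtheorem{Prop}{Proposition}
\newtheorem{Cor}{Corollary}
\newtheorem{Lem}{Lemma}
\theoremstyle{definition}
\newtheorem{Rem}{Remark}

\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\varepsilon}
\newcommand{\rH}{{\rm H}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}
\DeclareMathOperator{\lab}{lab}
\DeclareMathOperator{\toll}{toll}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\length}{length}

\begin{document}

\title{Differentiability of Mather's average action without integrability in dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\parbox[c]{4.5in}
{\small On the two-torus, a Tonelli Lagrangian has a differentiable $\beta$-function exactly when it is $C^0$-integrable. We show that no higher dimension has this property. On every closed manifold of dimension at least three, with first Betti number at least two, we construct a $C^{2,\theta}$ Riemannian metric whose $\beta$-function is $C^1$ and whose minimizing geodesic measures all live on a set of volume zero.}
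\end{center}

\section{Introduction}\label{s1}

Mather's $\beta$-function assigns to each real homology class of a closed manifold $M$ the least average action of an invariant measure with that rotation vector. It is convex, and one would like to read the dynamics of a Tonelli Lagrangian from its regularity. One implication holds in every dimension: if the phase space is foliated by invariant Lagrangian graphs, that is, if the system is {\it $C^0$-integrable}, then $\beta$ is $C^1$ \cite{MS}.

In low dimension there is a converse. It goes back to Mather \cite{Mather90} for twist maps and to Bangert \cite{Bangert94} for geodesic flows. Massart and Sorrentino \cite{MS} proved that a Tonelli Lagrangian on $\T^2$ with $\beta$ of class $C^1$ is $C^0$-integrable, and that no other closed surface with first Betti number $b_1\geq 2$ carries a Lagrangian with such a $\beta$. They asked whether regularity of $\beta$ forces integrability in general, the degenerate cases $b_1\leq 1$ being set aside. Since products such as $\T^2\times S^2$ give easy exceptions, the real test is the torus $\T^n$, starting with $\T^3$.

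For a Riemannian metric, $\beta$ is half the square of the stable norm. In dimension three and higher, Hedlund's construction yields stable norms with polyhedral unit balls \cite{Hedlund,Bangert90,BB}, which have many corners. Differentiability at irrational classes is studied in \cite{BIK,Massart09}, and rigidity questions for stable norms of tori in the recent preprints \cite{MNS,Nguyen}. To our knowledge the question for $\T^3$ has remained open. We answer it negatively, in all dimensions from three on and already for geodesic flows.\\

\noindent{\bf Main Results}. {\it
Let $M$ be a closed connected manifold with $\dim M\geq 3$ and $b_1(M)\geq 2$. There is a Riemannian metric $g$ on $M$ of class $C^{2,\theta}$, where $\theta>0$ depends only on $b_1(M)$, such that the Tonelli Lagrangian $L(x,v)=\frac12 g_x(v,v)$ has the following properties.
\begin{itemize}
\item[{\rm (i)}] Its $\beta$-function is $C^1$ on all of $\rH_1(M;\R)$. The stable norm can be taken arbitrarily close to any prescribed norm {\rm [Theorem \ref{main1}].}
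\item[{\rm (ii)}] The Mather sets of all non-zero cohomology classes project into a single compact set of volume zero, and none of them contains a periodic orbit {\rm [Theorem \ref{main2}].}
\item[{\rm (iii)}] The system is not $C^0$-integrable {\rm [Theorem \ref{main2}].}
\end{itemize}}

\noindent Together with \cite{MS}, this determines the dimensions in which differentiability characterizes integrability on the torus, and the manifolds on which $\beta$ can be $C^1$ [Corollary \ref{cor}].

Let us explain informally why three is a critical dimension. As in Hedlund's examples, we confine the minimizers to thin tubes. Corners of $\beta$ are removed by splitting the tubes into finer and finer strands, with slightly different lengths. A $C^2$ metric can only sustain a difference of order $\delta^2$ between strands at distance $\delta$, and a planar cross-section has room for $\delta^{-2}$ such strands. So with $N$ strands the finest differences must be much smaller than $1/N$. The natural scheme, in which $N$ equally spaced thresholds decide between two routes, misses this bound. The borderline is the one that prevents Whitney's example \cite{Whitney} from being $C^{1,1}$ in the plane \cite{Bates}, and that underlies the low-dimensional results of \cite{FFR}. We get past it by letting the minimizer also choose how many times a block is repeated. The condition of zero total cost then divides one of the decision variables by the number of blocks, at no expense in strands.

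Some ingredients come from elsewhere. Iterated folding is used to approximate strictly convex functions economically in \cite{BN,Yarotsky}, and our symbolic dynamics is a Bratteli--Vershik system \cite{HPS} in which choices are allowed.

Section \ref{section2} recalls the facts on $\beta$ that we need. Section \ref{section3} is combinatorial and contains the gain just described. Section \ref{section4} turns it into a metric, and Section \ref{section5} proves the main results.

\section{Mather's average action and the stable norm}\label{section2}

Let $g$ be a $C^2$ metric on a closed connected manifold $M$, and let $L=\frac12|v|_g^2$. We refer to \cite{Mather91,Bangert90,Massart97} for the following facts. The {\it stable norm} $\|\cdot\|$ on $\rH_1(M;\R)$ is dual to the norm
$$\|c\|_*=\sup_\gamma \frac{\langle c,[\gamma]\rangle}{\length(\gamma)},\qquad c\in \rH^1(M;\R),$$
where $\gamma$ runs over non-constant closed curves. Mather's functions are $\beta(h)=\frac12\|h\|^2$ and $\alpha(c)=\frac12\|c\|_*^2$. We write $\cB$ for the unit ball of $\|\cdot\|_*$. By convex duality, {\it $\beta$ is $C^1$ if and only if $\partial\cB$ contains no segment}.

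By a {\it continuous closed form} we mean the sum of a smooth closed $1$-form and the differential of a $C^1$ function. If $\omega$ is such a form, of class $c$, an invariant probability measure $\mu$ is {\it $c$-minimizing} when $\int (L-\omega)\,d\mu=-\alpha(c)$. The {\it Mather set} $\widetilde\cM_c$ is the closure of the union of the supports of these measures. Multiplying $c$ by a positive number only rescales velocities, and $\widetilde\cM_0$ is the zero section.

\begin{Lem}\label{calib}
Let $\omega$ be a continuous closed form of class $c$ with $|\omega|_g\leq 1$. Then $c\in\cB$. If $c\in\partial\cB$, then $\omega(v)=|v|_g=1$ for every $v\in\widetilde\cM_c$.
\end{Lem}

\begin{proof}
The first claim follows by integration along closed curves. For the second, the function $L-\omega+\frac12\geq\frac12(|v|_g-1)^2$ has integral zero for every $c$-minimizing measure, so it vanishes on the support.
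\end{proof}

\begin{Def}[\cite{MS}]
The system is $C^0$-integrable if ${\rm T}^*M$ is foliated by invariant Lipschitz Lagrangian graphs, one in each cohomology class.
\end{Def}

\begin{Lem}\label{notint}
If the sets $\widetilde\cM_c$, $c\neq0$, all project into one set of volume zero, then the system is not $C^0$-integrable.
\end{Lem}

\begin{proof}
An invariant Lagrangian graph of class $c$ is the graph of a form $\omega$ with $H(x,\omega_x)=\alpha(c)$, where $H$ is the Hamiltonian (see \cite[Section 4]{MS}). Along its orbits $L-\omega=-\alpha(c)$, so every invariant probability measure on it is $c$-minimizing. In a $C^0$-integrable system, each ergodic component of the Liouville measure on $\{H\leq1\}$ is carried by one leaf. Hence almost every point of $\{H\leq 1\}$ belongs to a Mather set, which contradicts the hypothesis.
\end{proof}

\section{A hierarchy of shortest path problems}\label{section3}

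Fix an integer $b\geq2$, which will be $b_1(M)$, and set
$$m=16b^2,\qquad m_i=m^{2^{b-1}-2^{b-i}}\quad(1\leq i\leq b),\qquad \lambda=\tfrac12\, m^{-2^{b-1}} .$$
These numbers satisfy
\begin{equation}\label{const}
m_1=1,\qquad m\leq m_2\leq\dots\leq m_b,\qquad 2\lambda m_i^2=m_{i-1},\qquad \lambda m_b=\frac1{2m}.
\end{equation}
We also fix a small $\e_0>0$ and put $\e_k=\e_0\lambda^k$.

\subsection{The graphs}

We call $1,\dots,b$ {\it letters}. For each letter $a$ we define a directed graph $\Gamma_a$ with one source and one sink. Every edge $e$ has a label $\lab(e)$, which is a letter, and a real number $\toll(e)$, which is zero unless specified. The graph is a chain of {\it stages} of two sorts.

A {\it plain stage} is a single edge. For $2\leq i\leq b$, a {\it fork of kind $i$ with threshold $\tau$} consists of two routes in parallel. The first route is one edge labelled $b$. The second is one edge labelled $i$ if $i<b$, and two consecutive edges labelled $b$ if $i=b$. The first edge of the second route has toll $-\tau/(2m_i^2)$.

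The stages of $\Gamma_a$ are:
\begin{itemize}
\item $2bm_b$ plain stages labelled $b$, among them the first and the last stage, the first having toll $-b$;
\item one plain stage labelled $i$, for each $i<b$;
\item for each $i=2,\dots,b$, exactly $2m_i$ forks of kind $i$, whose thresholds form the {\it odd list} $1,1,3,3,\dots,2m_i-1,2m_i-1$ if $i=a+1$, and the {\it even list} $0,2,2,4,4,\dots,2m_i-2,2m_i-2,2m_i$ otherwise.
\end{itemize}
The order of the intermediate stages is irrelevant. Each graph has the same number $S$ of stages, and $2b\leq S/m_b\leq5b$. So the total number $E$ of edges of the $b$ graphs is at most $15b^2m_b$, and (\ref{const}) gives
\begin{equation}\label{gain}
\lambda E<1 .
\end{equation}
This is the inequality that will allow us to work in dimension three.

Given real numbers $F_0^1,\dots,F_0^b$, we define $F_{k+1}^a$ inductively as the least weight of a path from source to sink in $\Gamma_a$, for the edge weights
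$$W_{k+1}(e)=F_k^{\lab(e)}+\e_k\toll(e).$$
We use the normalized variables $z_k=(z_{k,1},\dots,z_{k,b})$ given by
$$z_{k,i}=\frac{m_i}{\e_k}\,(F_k^i-F_k^b)\quad(i<b),\qquad z_{k,b}=\frac{m_b}{\e_k}\,F_k^b .$$
Each $F_k^a$ is a minimum of finitely many affine functions of $z_0$, hence is continuous and concave in $z_0$.

\begin{Lem}\label{rec}
There are $2$-Lipschitz functions $\psi_i:[0,1]\to[-1,0]$ such that, whenever $z_k\in[0,1]^b$,
\begin{align}
z_{k+1,i-1}&=\dist(2m_iz_{k,i},\,2\Z)\qquad(2\leq i\leq b),\label{fold}\\
\frac{\lambda}{m_b}\,z_{k+1,b}&=\frac{S}{m_b}\,z_{k,b}+\sum_{i<b}\frac{z_{k,i}}{m_i}+\sum_{i\geq2}\psi_i(z_{k,i})-b.\label{base}
\end{align}
\end{Lem}

\begin{proof}
A fork of kind $i$ with threshold $\tau$ contributes
$$F_k^b+\frac{\e_k}{2m_i^2}\min(0,\,2m_iz_{k,i}-\tau)$$
to the least weight. Let $A_{\rm even}(u)$ and $A_{\rm odd}(u)$ be the sums of $\min(0,u-\tau)$ over the two lists. Both equal $-2m_i^2$ at $u=0$ and vanish at $u=2m_i$. On $[0,2m_i]$ they are non-decreasing and $2m_i$-Lipschitz, and the slope of $A_{\rm odd}-A_{\rm even}$ on $(j,j+1)$ is $(-1)^j$. So this difference is $\dist(u,2\Z)$.

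The graph $\Gamma_b$ uses only even lists, which gives (\ref{base}) with $\psi_i(z)=A_{\rm even}(2m_iz)/(2m_i^2)$. The graph $\Gamma_{i-1}$ differs from $\Gamma_b$ only in the list of kind $i$. Since $2\lambda m_i^2=m_{i-1}$, this gives (\ref{fold}).
\end{proof}

The {\it critical set} is the compact set
$$Z=\{z_0:\ z_k\in[0,1]^b\text{ for all }k\geq0\}.$$
On $Z$ we have $0\leq F_k^a\leq2\e_k$ for all $k$ and $a$.

\begin{Prop}\label{critical}
The set $Z$ meets $\{z'\}\times[0,1]$ for every $z'\in[0,1]^{b-1}$, and it contains no segment.
\end{Prop}

\begin{proof}
Fix $z'$ and let $z_{0,b}$ vary. Suppose $I_k$ is a compact interval on which $z_0,\dots,z_k$ lie in $[0,1]^b$, and at whose ends $z_{k,b}$ equals $0$ and $1$. We start with $I_0=[0,1]$. The right side of (\ref{base}) is at most $-1$ where $z_{k,b}=0$, and at least $1$ where $z_{k,b}=1$. So $z_{k+1,b}$ goes from a negative value to a value larger than $1$. The other coordinates of $z_{k+1}$ are in $[0,1]$ by (\ref{fold}). Hence $I_k$ contains an interval $I_{k+1}$ with the same property, and any point of $\bigcap I_k$ gives a point of $Z$.

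Now let $I\subset Z$ be a segment. For a concave function $F$ on $I$, let $D(F)\geq0$ be its value at the midpoint minus the mean of its values at the ends. Every stage contributes a concave function to $F_{k+1}^b$, and every letter labels a plain stage. Therefore
$$D(F_k^a)\leq D(F_{k+1}^b)\leq D(F_{k+2}^b)\leq\cdots .$$
As $0\leq F_j^b\leq 2\e_j$ on $I$, these numbers all vanish. Thus each $F_k^a$, and each $z_{k,i}$, is affine on $I$.

Let $\sigma_{k,i}$ be the increment of $z_{k,i}$ along $I$, and let $\sigma=\sup_{k,i}|\sigma_{k,i}|\leq1$. The right side of (\ref{fold}) is piecewise affine with slopes $\pm2m_i\sigma_{k,i}$. Since it is affine, $|\sigma_{k+1,i-1}|=2m_i|\sigma_{k,i}|$, so that
$$|\sigma_{k,i}|\leq\frac{\sigma}{2m}\qquad(i\geq2).$$
In (\ref{base}) the coefficient of $z_{k,1}$ is $1$. Solving for it gives
$$|\sigma_{k,1}|\leq\lambda\sigma+(5b+b+2b)\frac{\sigma}{2m}\leq\frac\sigma2 .$$
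Hence $\sigma=0$, and $I$ is a single point.
\end{proof}

\subsection{Itineraries and potentials}

We now unfold the recursion in time. A {\it state} is a sequence $x=(x_j)_{j\geq1}$ of edges such that $x_j$ belongs to $\Gamma_{\lab(x_{j+1})}$. A {\it policy} is a sequence $\pi=(\pi_j)_{j\geq1}$, where $\pi_j$ selects a path from source to sink in each of the $b$ graphs. The number $\Pi$ of possible values of $\pi_j$ depends only on $b$. A state {\it follows} $\pi$ if each $x_j$ lies on a path selected by $\pi_j$.

Such a state has a {\it successor} $x'$. Let $j$ be the least index for which $x_j$ is not the last edge of its graph; we call $j$ the {\it carry}. We replace $x_j$ by the next edge of the selected path, and $x_{j-1},\dots,x_1$ by the first edges of the graphs prescribed by the labels. If there is no such index, we put $j=\infty$ and let every term of $x'$ be the first edge of $\Gamma_b$. Since first and last edges are labelled $b$, this defines a bijection of the set of states following $\pi$. An {\it itinerary} is a policy together with a bi-infinite orbit of this bijection. The states occupy consecutive unit time intervals, and transitions occur at integer times.

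Let $z_0\in Z$. For a vertex $v$, let $d_i(v)$ be the least $W_i$-weight of a path from the source of its graph to $v$. Write $e^-$ and $e^+$ for the tail and head of an edge $e$. For $q\geq0$ and a transition $x\to x'$ with carry $j$, put
$$T_q=\sum_{i\leq\min(j,q)}\e_{i-1}\toll(x_i),\qquad U_q(x)=\sum_{i\leq q}d_i(x_i^-).$$
Note that $T_q$ does not depend on $z_0$. For a constant $C$ depending only on $b$,
\begin{equation}\label{decay}
|T_{q+1}-T_q|+|U_{q+1}-U_q|\leq C\e_q .
\end{equation}

\begin{Lem}\label{excess}
Let $z_0\in Z$ and $q\geq1$. For every transition of every itinerary,
$$X_q:=F_0^{\lab(x_1)}+T_q-U_q(x')+U_q(x)\geq0 .$$
If the policy selects paths of least weight at all levels, then $X_q\leq2\e_q$.
\end{Lem}

\begin{proof}
Put $r_i=d_i(x_i^-)+W_i(x_i)-d_i(x_i^+)\geq0$ and $p=\min(j,q)$. For $i<j$ the vertex $x_i^+$ is a sink, so $d_i(x_i^+)=F_i^{\lab(x_{i+1})}$. The sum of the $r_i$ therefore telescopes:
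$$\sum_{i\leq p}r_i=F_0^{\lab(x_1)}+T_q+\sum_{i\leq p}d_i(x_i^-)-d_p(x_p^+).$$
If $j\leq q$, the right side is $X_q$. If $j>q$, then $U_q(x')=0$ and $X_q=\sum_{i\leq q}r_i+F_q^{\lab(x_{q+1})}$. We conclude from $0\leq F_q^a\leq2\e_q$, and from the fact that $r_i=0$ along a path of least weight.
\end{proof}

\section{Construction of the metric}\label{section4}

Let $M$ be as in the Main Results, with $n=\dim M$ and $b=b_1(M)$. We call a homology class {\it even} if it is twice an integer class. Such a class is represented by an orientation-preserving loop.

Let $(e_1,\dots,e_{b-1},h)$ be a basis of $\rH_1(M;\R)$ made of even classes. We give each letter a class and a length:
$$h_b=h,\quad \ell_b=1,\qquad h_i=h+e_i,\quad \ell_i=1+\frac{\e_0}{2m_i}\quad(i<b).$$
For $c\in\rH^1(M;\R)$ we put $F_0^a=\ell_a-\langle c,h_a\rangle$. Then
\begin{equation}\label{coord}
z_{0,i}=\frac12-\frac{m_i}{\e_0}\langle c,e_i\rangle\quad(i<b),\qquad z_{0,b}=\frac{m_b}{\e_0}\big(1-\langle c,h\rangle\big).
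\end{equation}
Through this affine isomorphism we regard $Z$ as a subset of $\rH^1(M;\R)$.

\subsection{Finite approximations}

Let $J\geq2$ be an integer, to be fixed shortly, and write $\bar k=Jk+1$. A {\it $k$-block} of an itinerary is the time interval between two consecutive transitions with carry larger than $k$. The $0$-blocks have duration one. A $(k+1)$-block is made of at least four $k$-blocks, so a $k$-block lasts at least $4^k$. The {\it type} of a $k$-block is
$$(\pi_1,\dots,\pi_k;\ x_{k+1},\dots,x_{\bar k}).$$
It determines the duration of the block and the values of $x_1,\dots,x_{\bar k}$ throughout the block. Only the first $k$ terms of the policy are recorded; this is what keeps the number of types small.

At most $b$ types can follow a given type. Indeed, if the carry is at most $\bar k$ there are at most two choices for the next edge. Otherwise $x_{k+1},\dots,x_{\bar k}$ become first edges, and only the graph containing $x_{\bar k}$ has to be chosen. In the same way, at most $b$ types can precede a given type.

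The {\it middle} of a $k$-block is its middle third if $k=0$. For $k\geq1$ it is the block with its first and last $(k-1)$-blocks removed. It lasts at least $4^k/3$. We form a finite directed graph $G_k$ out of time intervals, called {\it $k$-pieces}:
\begin{itemize}
\item for each type that occurs, a {\it hub}, which is a copy of the middle of a block of that type;
\item for each pair of types that occur consecutively, a {\it link}, which is a copy of the interval between the two middles, and which joins the end of the first hub to the start of the second.
\end{itemize}
Every itinerary traces a path in $G_k$. Every $(k+1)$-piece determines a path in $G_k$, which begins and ends inside links, at distance at least $1/3$ from their ends. A {\it passage} over a $k$-piece $P$ is a $(k+1)$-piece together with one of the visits of its path to $P$. The number of passages over $P$ is at most
$$\Lambda=2b\,\Pi E^J .$$
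To see this, note that each passage covers an end of $P$. Over a given end, the choice of $\pi_{k+1}$ and of $J$ further edges determines the type of the current $(k+1)$-block and the position in it. At most $b$ pieces are then possible.

We now fix the remaining constants. Put
$$R=30b,\qquad \rho^{-1}=60R\,\lceil\sqrt\Lambda\,\rceil .$$
Then $\rho^{-2}\leq CE^J$ with $C$ independent of $J$. By (\ref{gain}) we can choose $J$ so that $\lambda^J<\rho^2$, and then $\theta\in(0,\frac12)$ so that
\begin{equation}\label{theta}
\lambda^J\leq\rho^{2+2\theta},\qquad \tfrac14\leq\rho^{2\theta}.
\end{equation}
These choices depend only on $b$. We put $\delta_k=\delta_0\rho^k$ and $\kappa_k=\delta_k^{2+2\theta}$, where $\delta_0$ is small. From now on, constants $C$ do not depend on $k$, on the piece, or on $c\in Z$.

Let $\eta\geq0$ be a smooth function with integral one, supported in $(-\frac1{10},\frac1{10})$. Given $c\in Z$ and an itinerary, let $x\to x'$ denote the transition at the integer time $\nu$, and let $a=\lab(x_1)$. Define
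\begin{align*}
\phi_k(s)&=1+\sum_\nu\big(\ell_a-1+T_{\bar k}\big)\,\eta(s-\nu),\\
f_k(s)&=1+\sum_\nu\big(\langle c,h_a\rangle-1+U_{\bar k}(x')-U_{\bar k}(x)\big)\,\eta(s-\nu),
\end{align*}
and let $u_k$ be the convolution of $\eta$ with the step function $U_{\bar k}(x(s))$. For a $k$-piece $P$, let $P^+$ be the interval $P$ prolonged by $1/10$ at both ends. On $P^+$ these three functions depend only on $P$, so they are functions on $G_k$. The function $\phi_k$ does not depend on $c$.

We have $\phi_k-f_k=\sum_\nu X_{\bar k}\,\eta(s-\nu)$. If $\e_0$ is small enough in terms of $b$, Lemma \ref{excess} and (\ref{decay}) give
\begin{equation}\label{order}
\tfrac12\leq f_k\leq\phi_k\leq2,\qquad f_{k+1}-f_k=(u_{k+1}-u_k)' .
\end{equation}
The derivatives of $\phi_k$ and $f_k$ of each order are uniformly bounded. By (\ref{decay}) and (\ref{theta}),
\begin{equation}\label{increments}
\|\phi_{k+1}-\phi_k\|_{C^3}+\|u_{k+1}-u_k\|_{C^3}\leq C\lambda^{Jk}\leq C\kappa_k .
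\end{equation}

\subsection{Nested tubes}

Let $B(r)$ be the open ball of radius $r$ in $\R^{n-1}$. For a $k$-piece $P$, put $r_P=\delta_k$ if $P$ is a link and $r_P=R\delta_k$ if $P$ is a hub. At each hub we give the (at most $2b$) link ends distinct {\it offsets}, chosen among the vectors $(0,10j\delta_k,0,\dots,0)$ with $1\leq j\leq2b$.

A {\it system of $k$-tubes} consists of smooth embeddings of the cylinders $P^+\times B(4r_P)$ in $M$, with coordinates $(s,y)$, subject to two conditions. On the time interval common to a link and an adjacent hub, the embedding of the link is that of the hub composed with the translation by the offset. Apart from this, the images are disjoint. The {\it core} of a tube is the image of $P\times\overline{B(r_P)}$, and $N_k$ denotes the union of the cores. The form $ds$, the metric $ds^2+|dy|^2$ and the functions on $G_k$ are well defined on the union of the tubes.

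To obtain a system of $0$-tubes, place the hubs in a coordinate ball, all with the same orientation. Join them by disjoint arcs, which is possible since $n\geq3$. We require that a link leaving the hub of type $x_1$, closed up inside the ball, have class $h_{\lab(x_1)}$. As this class is even, the arc can be chosen orientation-preserving, and it thickens to a tube that matches the hubs at both ends. By construction, for $c\in Z$ the closed form $f_0\,ds$ has the same periods as $c$ on the union of the $0$-tubes.

\begin{Lem}\label{nest}
If $\delta_0$ is small, the set $N_k$ of any system of $k$-tubes contains a system of $(k+1)$-tubes with the following property. Along each passage, the coordinates $(t,Y)$ of the $k$-tube are related to the coordinates $(s,y)$ of the $(k+1)$-tube by
\begin{equation}\label{change}
t=s-\xi'(s)\cdot y,\qquad Y=\xi(s)+y ,
\end{equation}
where $\xi$ is constant over links and near the ends of hubs, and
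\begin{equation}\label{slow}
|\xi^{(i)}|\leq C\delta_k4^{-k}\qquad(1\leq i\leq5),
\end{equation}
with $C$ independent of $\delta_0$. Measured in the respective coordinates, the volume of $N_{k+1}$ is at most half that of $N_k$.
\end{Lem}

\begin{proof}
The curves $\xi$ will lie in the plane of the first two coordinates. In this plane we use the square grid of mesh $\Delta=30R\delta_{k+1}$. Since $\delta_k=2\lceil\sqrt\Lambda\rceil\Delta$, the offsets of level $k$ are grid points, and $B(\delta_k/2)$ contains at least $\Lambda$ grid points.

\smallskip
\noindent{\bf Over a link.} Group each end of a $(k+1)$-hub lying over the link with the ends of the $(k+1)$-links attached to it. Every other passage runs through the whole link and forms a group by itself. Give the groups distinct grid points in $B(\delta_k/2)$. Let $\xi$ be the point of the group, except that for a link grouped with a hub we add its offset of level $k+1$.

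\smallskip
\noindent{\bf Over a hub.} Each passage comes from an incoming link and leaves by an outgoing one, so its initial and final positions are prescribed. Around the position of a passage of a piece $P'$, reserve the open ball of radius $5r_{P'}$. The initial balls are disjoint, and so are the final ones. Each lies within $5R\delta_{k+1}$ of its grid point. Initial and final balls use different grid points, because incoming and outgoing links have different offsets. Balls that share a grid point are aligned along the second coordinate.

We move the balls one at a time. Call {\it corridors} the lines midway between consecutive grid lines. A ball leaves its place along the first coordinate until it reaches a corridor. It then follows at most three corridors, and enters its final place along the first coordinate. It meets no other ball and stays in $B(R\delta_k)$. Altogether there are at most $5\Lambda$ straight moves, each of length at most $2R\delta_k$. We perform them in consecutive time intervals of equal length, with a fixed smooth profile that is constant near both ends. A hub lasts at least $4^k/3$, so (\ref{slow}) holds.

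\smallskip
For small $\delta_0$, formula (\ref{change}) defines an embedding of the tube of radius $4r_{P'}$. Indeed, $s$ is recovered from the equation $s-t-\xi'(s)\cdot(Y-\xi(s))=0$, whose left side is increasing in $s$ in the relevant range. Also $|Y-\xi(t)|\leq|y|(1+\sup|\xi'|^2)$, so the tube stays inside the reserved balls. The new tubes therefore lie in $N_k$ and meet only as required.

Finally, the reserved balls fill a proportion at most $\Lambda(5R\rho)^2\leq1/144$ of each cross-section, and the Jacobian of (\ref{change}) is close to one.
\end{proof}

We apply the lemma repeatedly. By (\ref{slow}), the differential of (\ref{change}) differs from the identity by at most $C\delta_k4^{-k}$ in $C^3$ norm, and these bounds have a small sum. Hence the changes of coordinates between the $k$-tubes and a fixed finite atlas of $M$, and their inverses, have derivatives of orders $1$ to $4$ bounded independently of $k$, for $k\geq1$. In particular $K=\bigcap_kN_k$ has volume zero.

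\subsection{The metric and its calibrations}

We shall use finitely many bases $(e_1^l,\dots,e_{b-1}^l,h^l)$, $1\leq l\leq p$, at the same time. Each has its own critical set $Z_l$ and its own tubes. We choose the systems of $0$-tubes with disjoint unions $O_l$. From now on $N_k$ and $K$ denote the unions over all $l$. Let $c\mapsto\omega_c$ be a linear choice of smooth closed representatives of the cohomology classes.

\begin{Prop}\label{metric}
There are a metric $\hat g$ and functions $\phi\geq\frac12$ and $\Psi\geq0$ on $M$, all of class $C^{2,\theta}$, and a constant $A$, with the following properties.
\begin{itemize}
\item[{\rm (a)}] The zero set of $\Psi$ is $K$.
\item[{\rm (b)}] For each $l$ and each $c\in Z_l$ there is a $C^1$ function $w$, compactly supported in $O_l$, such that $|\omega_c+dw|_{\hat g}\leq\phi+A\Psi$ on $O_l$.
\item[{\rm (c)}] On $N_k\cap O_l$, in the coordinates of the $k$-tubes, the quantities
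$$\hat g-(ds^2+|dy|^2),\qquad\phi-\phi_k,\qquad\Psi,\qquad\omega_c+dw-f_k\,ds$$
tend to zero uniformly as $k\to\infty$.
\end{itemize}
\end{Prop}

\begin{proof}
{\bf Cut-off functions.} Let $\chi$ be smooth, with values in $[0,1]$, equal to $1$ on $[0,1]$ and to $0$ on $[\frac32,\infty)$. For each $k$-piece $P$ take $\vartheta_P(s)\in[0,1]$, equal to $1$ on $P$, compactly supported in the interior of $P^+$, and with uniformly bounded derivatives. Put
$$\chi_k=1-\prod_P\big(1-\vartheta_P(s)\,\chi(|y|/r_P)\big),$$
each product $\vartheta_P\chi$ being extended by zero outside its tube. This function equals $1$ on $N_k$ and is supported in the $k$-tubes. At most two tubes contain a given point, so $|\partial_s^i\partial_y^\mu\chi_k|\leq C\delta_k^{-|\mu|}$ for $i+|\mu|\leq3$. We define
$$\Psi=\sum_{k\geq0}\kappa_k(1-\chi_{k+2}).$$
Then $\Psi=0$ on $K$, and $\Psi\geq\kappa_k$ outside $N_{k+1}$. This proves (a). Also $\Psi\leq C\kappa_k$ on $N_k$.

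\smallskip
\noindent{\bf The induction.} Fix $l$ and $c\in Z_l$. We construct smooth metrics $\hat g_k$ and smooth functions $\hat\phi_k$ and $w_k$, with $\hat g_k$ and $\hat\phi_k$ independent of $l$ and $c$, such that
\begin{equation}\label{induct}
\begin{gathered}
\hat g_k=ds^2+|dy|^2\quad\text{and}\quad\hat\phi_k=\phi_k(s)\quad\text{on }N_k,\\
\omega_c+dw_k=f_k(s)\,ds\quad\text{on }N_k\cap O_l .
\end{gathered}
\end{equation}
For $k=0$ take any extensions $\hat g_0$ and $\hat\phi_0$ with $\frac12\leq\hat\phi_0\leq2$. The form $f_0\,ds-\omega_c$ is exact on $O_l$. Let $w_0$ be a primitive multiplied by $\chi_0$, and extended by zero outside $O_l$. It can be chosen bounded in $C^1$, uniformly in $c\in Z_l$.

To pass from $k$ to $k+1$ we make changes only in the $(k+1)$-tubes, and for $w_k$ only in those contained in $O_l$. In the tube of a piece $P$, put $\zeta=\chi(|y|/2r_P)$, let $t$ be given by (\ref{change}), and set
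\begin{align*}
\hat g_{k+1}&=\hat g_k+\zeta\,\big(ds^2+|dy|^2-\hat g_k\big),\\
\hat\phi_{k+1}&=\hat\phi_k+\zeta\,\big(\phi_k(s)-\phi_k(t)\big)+\chi_{k+1}\,\big(\phi_{k+1}(s)-\phi_k(s)\big),\\
w_{k+1}&=w_k+\zeta\int_t^sf_k+\chi_{k+1}\,\big(u_{k+1}(s)-u_k(s)\big).
\end{align*}
The terms containing $\zeta$ vanish wherever $\xi$ is locally constant, in particular where two tubes overlap. So these formulas define smooth objects on $M$. Since $\zeta=1$ on the support of $\chi_{k+1}$, (\ref{order}) shows that (\ref{induct}) holds for $k+1$ and that $\frac12\leq\hat\phi_{k+1}\leq2$.

\smallskip
\noindent{\bf Regularity.} Call a function $F$ on a $(k+1)$-tube {\it small} if
$$|\partial_s^i\partial_y^\mu F|\leq C\kappa_k\,\delta_k^{-|\mu|}\qquad\text{for }i+|\mu|\leq3 .$$
Products of small functions with the cut-off functions are small. By (\ref{theta}) we have $\delta_k^24^{-k}\leq C\kappa_k$. So (\ref{slow}) shows that $s-t=\xi'\cdot y$ is small, and hence so are $\phi_k(s)-\phi_k(t)$ and $\int_t^sf_k$. The differences in (\ref{increments}) are small. Finally, the terms of first order in $\xi'$ cancel in
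\begin{align*}
\hat g_k-ds^2-|dy|^2&=dt^2+|dY|^2-ds^2-|dy|^2\\
&=\big(|\xi'|^2-2\,\xi''\!\cdot y+(\xi''\!\cdot y)^2\big)\,ds^2+2(\xi''\!\cdot y)(\xi'\!\cdot dy)\,ds+(\xi'\!\cdot dy)^2,
\end{align*}
so the coefficients of this tensor are small as well.

Thus all three increments are small. In a fixed atlas they have $C^2$ norm at most $C\delta_k^{2\theta}$ and $C^3$ norm at most $C\delta_k^{2\theta-1}$. By interpolation their $C^{2,\theta}$ norm is at most $C\delta_k^\theta$. The same holds for the terms of the series defining $\Psi$. Therefore $\Psi$ is $C^{2,\theta}$, and $\hat g_k$, $\hat\phi_k$, $w_k$ converge in $C^{2,\theta}$ to limits $\hat g$, $\phi$, $w$. Property (c) follows from (\ref{induct}). The tensor $\hat g$ is positive definite: on $K$ by (c) and the uniform bounds on the coordinates, and elsewhere because the sequence $\hat g_k$ is locally eventually constant.

\smallskip
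\noindent{\bf The inequality.} Put $\omega=\omega_c+dw$ and consider a point of $O_l$ in $N_k\setminus N_{k+1}$. There the limits coincide with the objects of index $k+1$. If the point is in no $(k+1)$-tube, then $|\omega|_{\hat g}=f_k\leq\phi_k=\phi$. Otherwise we use
$$f_k(t)\,dt=f_k(s)\,ds-d\int_t^sf_k ,$$
which shows that $\omega-f_k(s)\,ds$ is the differential of a small function. Hence
$$\omega=\big(f_k(s)+O(\kappa_k)\big)\,ds+O(\kappa_k/\delta_k)\,dy,$$
while $\hat g=ds^2+|dy|^2+O(\kappa_k)$ and $\phi=\phi_k(s)+O(\kappa_k)$. Since $(\kappa_k/\delta_k)^2\leq\kappa_k$, (\ref{order}) gives
$$|\omega|_{\hat g}\leq\phi+C\kappa_k\leq\phi+C\Psi .$$
On $K\cap O_l$ the inequality $|\omega|_{\hat g}\leq\phi$ follows from (c) and (\ref{order}). On $O_l\setminus N_0$ the form $\omega$ is uniformly bounded and $\Psi\geq\kappa_0$. This proves (b).
\end{proof}

\section{Differentiability and integrability}\label{section5}

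We first choose the bases. Take non-zero even classes $\bar h^1,\dots,\bar h^p$ spanning $\rH_1(M;\R)$, and complete each $\bar h^l$ to a basis by even classes $e_1^l,\dots,e_{b-1}^l$. Put $h^l=N\bar h^l$ for an integer $N$, and
$$Q=\big\{c:\ |\langle c,h^l\rangle|\leq1\ \text{ for all }l\big\},\qquad
\cC=\Big\{c:\ |\langle c,e_i^l\rangle|\leq\frac{\e_0}{2m_i}\ \text{ for all }i,l\Big\}.$$
We fix $N$ so large that $Q$ lies in the interior of $\cC$, and apply Proposition \ref{metric}. After increasing $A$ we may assume that $|\omega_c|_{\hat g}\leq A\Psi$ outside $\bigcup_lO_l$, for all $c\in Q$. Our metric is
$$g=(\phi+2A\Psi)^2\,\hat g .$$
It is of class $C^{2,\theta}$, so $L=\frac12|v|_g^2$ is a Tonelli Lagrangian.

Let $c\in\cC$. For each $l$, consider the line through $c$ along which the functions $\langle\cdot,e_i^l\rangle$ are constant. By Proposition \ref{critical} and (\ref{coord}), it contains points $c_l^+\in Z_l$ and $c_l^-\in-Z_l$, and any such points satisfy
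\begin{equation}\label{height}
1-\e_0\leq\pm\langle c_l^\pm,h^l\rangle\leq1 .
\end{equation}
We call $[c_l^-,c_l^+]$ an {\it $l$-bracket} of $c$.

\begin{Lem}\label{bracket}
Let $c\in\cC$.
\begin{itemize}
\item[{\rm (1)}] If for each $l$ the class $c$ belongs to one of its $l$-brackets, then $c$ is represented by a continuous closed form $\omega$ with $|\omega|_g\leq1$ on $M$ and $|\omega|_g<1$ outside $K$. In particular $c\in\cB$.
\item[{\rm (2)}] If $c\in\cB$, then $c$ belongs to all of its brackets.
\end{itemize}
\end{Lem}

\begin{proof}
(1) By (\ref{height}), $c\in Q$. Let $w_l^+$ and $-w_l^-$ be the functions given by Proposition \ref{metric}(b) for $c_l^+$ and $-c_l^-$. Write $c=t_lc_l^++(1-t_l)c_l^-$ with $t_l\in[0,1]$, and put
$$\omega=\omega_c+\sum_ld\big(t_lw_l^++(1-t_l)w_l^-\big).$$
Then $|\omega|_{\hat g}\leq\phi+A\Psi$ on each $O_l$ by convexity, and elsewhere by the choice of $A$. The claim follows from the definition of $g$.

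(2) By symmetry it is enough to exclude that $\langle c-c_l^+,h^l\rangle>0$. Take an itinerary whose policy selects paths of least weight for the class $c_l^+$. Its path in the finite graph $G_k$ contains a directed cycle, of duration $D_k$ say. Let $\gamma_k$ be the closed curve in $N_k$ that follows this cycle, along the axes of the links and along straight segments in the hubs. These segments have slope $O(\delta_k)$. By Proposition \ref{metric}(c) and Lemma \ref{excess}, as $k\to\infty$,
$$\length(\gamma_k)=\int\phi_k\,ds+o(D_k)=\int f_k\,ds+o(D_k)=\langle c_l^+,[\gamma_k]\rangle+o(D_k),$$
where $f_k$ is associated with $c_l^+$. The class $[\gamma_k]$ is $D_kh^l$ plus a combination of the $e_i^l$. Therefore
$$\langle c,[\gamma_k]\rangle-\length(\gamma_k)=D_k\big(\langle c-c_l^+,h^l\rangle+o(1)\big).$$
The left side is non-positive because $c\in\cB$.
\end{proof}

\begin{Teo}\label{main1}
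The $\beta$-function of $g$ is $C^1$ on $\rH_1(M;\R)$. Given a norm $|\cdot|$ on $\rH_1(M;\R)$ and $\e>0$, the construction can be carried out so that, after multiplying $g$ by a constant, $(1-\e)|\cdot|\leq\|\cdot\|\leq(1+\e)|\cdot|$.
\end{Teo}

\begin{proof}
By Lemma \ref{bracket}(2) and (\ref{height}), $\cB\cap\cC\subset Q$. Since $\cB$ is convex and contains $0$, and $Q$ lies in the interior of $\cC$, it follows that $\cB\subset Q$. Together with Lemma \ref{bracket}(1), this gives
\begin{equation}\label{sandwich}
(1-\e_0)\,Q\subset\cB\subset Q .
\end{equation}

We claim that $\partial\cB\subset\bigcup_l(Z_l\cup-Z_l)$. Let $c\in\cB$ lie in none of these sets, and let $c_j\to c$. For large $j$ we have $c_j\in\cC$. Choose an $l$-bracket of $c_j$ for each $l$. By compactness, along a subsequence they converge to $l$-brackets of $c$. These contain $c$ by Lemma \ref{bracket}(2), and $c$ is not one of their endpoints. So, for large $j$ in the subsequence, $c_j$ belongs to its chosen brackets, and $c_j\in\cB$ by Lemma \ref{bracket}(1). Thus $c$ is an interior point of $\cB$, which proves the claim.

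A segment in $\partial\cB$ would be covered by the finitely many closed sets $\pm Z_l$, so one of them would contain a subsegment. Proposition \ref{critical} rules this out. Hence $\beta$ is $C^1$.

For the last statement, choose the $\bar h^l$ so that the convex hull of the $\pm\bar h^l$ is, up to a dilation, close to the unit ball of $|\cdot|$. This hull, dilated by $N$, is the polar body of $Q$. It remains to take $\e_0$ small in (\ref{sandwich}).
\end{proof}

\begin{Teo}\label{main2}
For every $c\neq0$, the Mather set $\widetilde\cM_c$ of $g$ projects into the compact set $K$, which has volume zero, and contains no periodic orbit. The geodesic flow of $g$ is not $C^0$-integrable.
\end{Teo}

\begin{proof}
We may assume that $c\in\partial\cB$. Then $c\in\cC$, and Lemma \ref{bracket} provides a form $\omega$ of class $c$ with $|\omega|_g\leq1$, the inequality being strict outside $K$. By Lemma \ref{calib}, $\widetilde\cM_c$ projects into $K$. Lemma \ref{notint} now shows that the flow is not $C^0$-integrable.

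Suppose that $\widetilde\cM_c$ contains a closed geodesic $\gamma$. It lies in $K\cap O_l$ for one $l$, and $\omega(\dot\gamma)=1$. By Proposition \ref{metric}(c), on $N_k\cap O_l$ the form $\omega$ differs from a multiple of $ds$ by a term that tends to zero as $k\to\infty$. So for large $k$ the function $ds(\dot\gamma)$ never vanishes. Being closed, $\gamma$ must then run through a whole hub of $N_k$. Its length is thus at least $4^k/C$ for all large $k$, which is absurd.
\end{proof}

\begin{Cor}\label{cor}
\ \begin{itemize}
\item[{\rm (i)}] Let $n\geq2$. Differentiability of $\beta$ is equivalent to $C^0$-integrability for all Tonelli Lagrangians on $\T^n$ if and only if $n=2$.
\item[{\rm (ii)}] A closed connected manifold with $b_1\geq2$ carries a Tonelli Lagrangian whose $\beta$-function is $C^1$ if and only if it is $\T^2$ or has dimension at least three.
\end{itemize}
\end{Cor}

\begin{proof}
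For surfaces, both statements are contained in the Main Results of \cite{MS}, recalled in Section \ref{s1}. In higher dimension they follow from Theorems \ref{main1} and \ref{main2}.
\end{proof}

\begin{Rem}
Our metrics are $C^\infty$ outside $K$. Globally they are a little better than $C^2$, which is the regularity assumed in \cite{MS}, but the exponent $\theta$ is small. We do not know whether a $C^\infty$ example exists on $\T^3$. Nor do we claim that $\beta$ is strictly convex: ties between the two routes of a fork, or between two systems of tubes, can produce flats.
\end{Rem}

\end{document}
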